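# Reduced systems of optimal order for the collective dynamics of noisy globally coupled maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order parameter expansion of De Monte, d'Ovidio, Chaté and Mosekilde describes an infinite population of noisy maps at strong coupling $K$ by $n$ macroscopic variables. Its error on the mean field is a power of $1-K$ whose exponent grows at most linearly with $n$. We show that $n$ consecutive values of the mean field obey a closed equation with error of order $(1-K)^{n(n+3)/2}$, and that no reduced system of dimension $n$ has a higher order. The equation is explicit. It holds for every nonlinear polynomial map and every noise with finite moments, away from finitely many values of the mean field. For generic maps, a polynomial equation valid everywhere has order at least $n(n+6)/4$. Period-doubling lines are obtained to order $n(n+3)/2$. For bounded maps with Gaussian noise, errors exponentially small in $n^2$ are reached at any fixed coupling, at most times. If noise is replaced by parameter mismatch, the optimal order is only $n$.

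## 1. Introduction

Independent noise makes each element of a large population unpredictable, yet the average of infinitely many elements evolves deterministically. This macroscopic law is in general infinite-dimensional, because it involves the whole distribution of the elements. A model with few variables must approximate it, and one would like to know how much accuracy a given number of variables can provide.

Globally coupled maps [4] are a standard setting for this question. At weak coupling, noise lowers the dimension of the collective motion [5]. Near the loss of synchrony, it produces anomalous fluctuations [6]. For strong coupling, De Monte, d'Ovidio, Chaté and Mosekilde [1,2] expanded the equations for the moments of the population in powers of $1-K$. Truncation at the $n$-th power gives a map of dimension $n$, which reproduces numerically the bifurcations and the leading Lyapunov exponents of the population [1,3]. These works contain no error bounds. The rigorous literature has mainly addressed other questions, such as stationary states, their stability and the large-size limit [7,8,9].

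Here we determine the best order in $1-K$ that $n$ variables can achieve. The first $n$ moments give an order at most linear in $n$. The last $n$ values of the mean field give the order $n(n+3)/2$, which cannot be improved. For logistic maps, three variables thus reach order 9 instead of 6, and eight variables reach order 44 instead of 19.

Replacing unresolved variables by past observations is an old idea. It underlies delay embedding [10] and inertial manifolds with delay [11]. Closest to our construction are the exact delay closures of Pan and Duraisamy [12], for finite systems that are linear in the unresolved variables, and the error bounds of Han, Xiu and Zikatanov [13] for delay closures of the heat equation. In our problem the unresolved variables are infinitely many, and their linear evolution is driven by a possibly chaotic mean field. The new elements are the quadratic order, its optimality, and the removal of the singularities of the closure.

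Section 2 sets up the problem and shows what limits closures based on moments. Section 3 presents the delay equations and their optimality. Section 4 treats bifurcation lines and fixed coupling. Section 5 compares noise with parameter mismatch, and Section 6 discusses what remains open. The longer proofs are in the appendices.

## 2. Noisy populations and order parameter closures

We consider the infinite-size limit of

$$x_j\mapsto(1-K)f(x_j)+K\langle f(x)\rangle+\xi_j(t).\tag{1}$$

The noise terms are independent and identically distributed, with zero mean and finite moments $m_q$, and $m_2=\sigma^2$. Except in Theorem 5, $f$ is a polynomial of degree $P\ge2$.

Put $\delta=1-K$. After one iteration, which we take as the origin of time, a typical element satisfies

$$x_t=X_t+\delta z_t+\xi_t,\qquad X_{t+1}=\langle f(x_t)\rangle,\qquad z_{t+1}=f(x_t)-X_{t+1}.\tag{2}$$

Here $X_t$ is the mean field, $\langle z_t\rangle=0$, and $\xi_t$ is independent of $z_t$. A *state* consists of $X_0$ and the law of $z_0$. With $\Gamma_i=\langle z^i\rangle$, the order parameters of [1] are

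$$\Omega_q=\langle(x-X)^q\rangle=\sum_i\binom qi\delta^i\,m_{q-i}\,\Gamma_i ,$$

and the reduced system of degree $n$ in [1] drops the terms with $i>n$. Writing $\mathbb E$ for the average over the noise alone, we define

$$g_k(x)=\mathbb E\,f(x+\xi)^k,\qquad F=g_1 .$$

The polynomial $g_k$ has degree $kP$, and $X_{t+1}=F(X_t)+O(\delta^2)$.

All estimates $O(\cdot)$ refer to $\delta\to0$ at fixed $n$. They are uniform over states for which $X_0$ and the moments of $z_0$ obey given bounds.

A *reduced system of dimension $n$* assigns $n$ real numbers to the initial state and predicts $X_0,X_1,\dots$ from those numbers alone. The assignment must be continuous in $X_0$ and under weak convergence of uniformly bounded laws. The prediction rule is arbitrary, and both may depend on $\delta$. Moment and cumulant closures are of this kind.

**Proposition 1.** *Suppose that the predictions depend only on the initial values of $X,\Omega_2,\dots,\Omega_n$. There are two states and a constant $c>0$ such that, for all small $\delta$, one of the two is predicted with error at least $c\,\delta^{\ell_n}$, where*

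$$\ell_n=\sum_{i:\,P^i\le n}\left(\lfloor n/P^i\rfloor+1\right)\le 2n+\log_2 n+1 .$$

The proof is in Appendix B. A higher order therefore requires other variables, and cannot come from a better equation for these ones.

## 3. Expansion in past values of the mean field

Once the sequence $X_t$ is given, Eq. (2) is linear in the law of $z_t$. Each value of the mean field then imposes one linear constraint on that law. Moreover, one time step transmits the moment $\Gamma_k$ with a factor $\delta^k$.

We follow the unknown part of $X_n$ backwards in time. In the first step it involves $\Gamma_2$ and carries a factor $\delta^2$. In the second, a constraint removes $\Gamma_2$, so the step contributes $\delta^3$. In the third, two constraints remove $\Gamma_2$ and $\Gamma_3$, and so on. After $n$ steps the exponent is

$$\nu_n=2+3+\dots+(n+1)=\frac{n(n+3)}2 .$$

The eliminations require division by the Wronskians

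$$W_k(x)=\det\left[\frac{g_i^{(j+1)}(x)}{(j+1)!}\right]_{i,j=1}^k,\qquad W_0=1 .$$

These are nonzero polynomials, since $g_1'',\dots,g_k''$ have distinct degrees. Let $\mathcal Z_n$ be the finite set of complex zeros of $W_1\cdots W_n$.

**Theorem 1.** *For every $n\ge1$ there is a function $R_n=F(X_{n-1})+O(\delta^2)$, polynomial in $\delta$ and rational in $X_0,\dots,X_{n-1}$, such that*

$$X_n=R_n(X_0,\dots,X_{n-1})+O(\delta^{\nu_n})\tag{3}$$

*whenever $X_0,\dots,X_{n-2}$ stay at a fixed distance from $\mathcal Z_n$.*

Equation (A.4) gives $R_n$ recursively. Shifting Eq. (3) in time and dropping the error defines a reduced system of dimension $n$. Its initial data $X_0,\dots,X_{n-1}$ are polynomials in $X_0$ and the initial moments. Since $X_t=F^t(X_0)+O(\delta^2)$, the theorem excludes only arbitrarily small neighbourhoods of finitely many values of $X_0$.

**Theorem 2.** *Let $X^*$ be an interior point of the range of $f$, with $F^t(X^*)\notin\mathcal Z_n$ for $0\le t<n$. There are $c>0$ and a family of states, with $X_0$ as close to $X^*$ as desired and $z_0$ uniformly bounded, with the following property. For all small $\delta$, every reduced system of dimension $n$ makes an error at least $c\,\delta^{\nu_n}$ on some state of the family at some time $t\le n$.*

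A chaotic mean field may approach $\mathcal Z_n$, so it is useful to have a closure without poles.

**Theorem 3.** *Suppose that $F^j(\mathcal Z_n)\cap\mathcal Z_n=\emptyset$ for $1\le j<n$. Then there is a polynomial $R_n^*=F(X_{n-1})+O(\delta^2)$ in $X_0,\dots,X_{n-1},\delta$ such that, for all states,*

$$X_n=R_n^*(X_0,\dots,X_{n-1})+O(\delta^{\nu_n^*}),\qquad \nu_n^*=\left\lceil\frac{n(n+6)}4\right\rceil .\tag{4}$$

For any given noise, the hypothesis fails for only finitely many values of the constant term of $f$. Indeed, changing that term leaves every $W_k$ unchanged, while $F^j(\zeta)$ is a nonconstant polynomial in it for each $\zeta$.

Consider now the logistic map $f(x)=1-ax^2$ with symmetric noise, as in [1]. Then $F(x)=1-a\sigma^2-ax^2$, and $g_k$ is an even polynomial of degree $2k$. Row operations replace $g_k$ by $(-a)^kx^{2k}$ in the Wronskian, so

$$W_k(x)=\text{const}\cdot x^{k(k-1)/2}.$$

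The only exceptional value is the critical point $0$, and Theorem 3 applies for all $n$ unless $0$ is periodic under $F$.

In particular, it applies whenever $b=a(1-a\sigma^2)$ is rational and different from $0$ and $1$. To see this, note that $F$ is conjugate to $u\mapsto u^2-b$. A periodic critical point makes $b$ an algebraic integer, and the only ordinary integers for which it is periodic are $0$ and $1$.

For $P=2$ the orders compare as follows.

| Number of variables $n$ | 2 | 3 | 4 | 5 | 6 | 8 | 16 |
|---|---|---|---|---|---|---|---|
| Moment closures, at most $\ell_n$ | 5 | 6 | 10 | 11 | 13 | 19 | 36 |
| Eq. (3), optimal $\nu_n$ | 5 | 9 | 14 | 20 | 27 | 44 | 152 |
| Eq. (4), at least $\nu_n^*$ | 4 | 7 | 10 | 14 | 18 | 28 | 88 |

For the logistic map with three variables, the optimal order is reached without any pole. Put

$$\kappa=a\delta,\qquad \mu_k=\mathbb E(\xi^2-\sigma^2)^k,\qquad V_t=\frac{F(X_t)-X_{t+1}}a,$$

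$$s=X_0^2+V_0,\qquad A=\frac{V_1}{\kappa^2}-4\sigma^2s-\mu_2 .$$

Then

$$X_3=F(X_2)-a\kappa^2\left[4X_1^2V_1-V_1^2+4\sigma^2(X_1^2+V_1)+\mu_2+4X_1Q_3+Q_4\right]+O(\delta^9),\tag{5}$$

where

$$Q_3=-\kappa^3\left[(2X_0^2+12\sigma^2)A-8X_0^4V_0+12\mu_2s+\mu_3\right],$$

$$Q_4=\kappa^4\left[(24\sigma^2s+54\mu_2+16m_4)A+16m_4s^2+24(\mu_3+\sigma^2\mu_2)s+\mu_4\right].$$

The right-hand side is a polynomial in $X_0,X_1,X_2$ and $\delta$. It is derived at the end of Appendix A.

## 4. Macroscopic bifurcations and fixed coupling

We first iterate the closures. Suppose that the noise is bounded by $\xi_{\max}$, and that $F$ maps a compact interval $I$ into its interior. Choose $B$ larger than $|f(X+y)-X'|$ for all $X,X'\in I$ and $|y|\le\xi_{\max}+1$. For small $\delta$, Eq. (2) preserves the conditions $X_t\in I$ and $|z_t|\le B$. Under the hypothesis of Theorem 3, Eq. (4) therefore holds at all times with one constant.

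Since $R_n^*$ is a polynomial perturbation of $F$ of size $\delta^2$, the reduced orbit $\hat X_t$ also stays in $I$. Summing the errors gives, for any fixed $L>\max(1,\sup_I|F'|)$ and small $\delta$,

$$|X_t-\hat X_t|\le C\,\delta^{\nu_n^*}L^t .$$

The guaranteed prediction horizon thus grows quadratically with $n$.

Bifurcation lines are obtained with the full order $\nu_n$. By the *period-doubling threshold* of a $p$-cycle we mean the parameter value at which the linearized dynamics has a nonzero solution that changes sign after $p$ steps.

**Theorem 4.** *Let the noise be bounded, and let its amplitude and the coefficients of $f$ depend smoothly on a parameter $\lambda$. Suppose that at $\lambda_0$ the map $F$ has a cycle that avoids $\mathcal Z_n$, and whose multiplier crosses $-1$ with nonzero speed. For small $\delta$, the population and the reduced system (3) each have a nearby cycle with a unique threshold near $\lambda_0$. The two thresholds differ by $O(\delta^{\nu_n})$.*

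The proof is in Appendix C. For the logistic map with symmetric noise, a cycle of multiplier $-1$ cannot contain the critical point. The condition on $\mathcal Z_n$ is then automatic, so the theorem covers the period-doubling lines studied in [1].

The results so far concern $K\to1$. The quadratic dependence on $n$ also appears at fixed coupling, however weak, when the noise is smoothing.

**Theorem 5.** *Let $f$ be measurable with $|f|\le1$, let the noise be Gaussian, and let $K\in[0,1]$. Put $M=2e^{2/\sigma^2}$ and $h=\lfloor n/2\rfloor$, with $n\ge2$. There is an explicit real-analytic function $\tilde R_n$ on $[-1,1]^n$ with the following property. Along every orbit, among any $h$ consecutive errors*

$$|X_t-\tilde R_n(X_{t-n},\dots,X_{t-1})|,\qquad t>n,$$

*the $k$-th largest is at most $\sqrt{2k}\,M^{h+2}\,2^{-h(k-1)/4}$.*

For any fixed $\gamma\in(0,1)$ and large $n$, all but a fraction $\gamma$ of the errors are therefore below $e^{-c\gamma n^2}$, with an absolute constant $c>0$. The function $\tilde R_n$ is a least-squares version of the elimination in Section 3. It is constructed in Appendix D.

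## 5. Noise compared with parameter mismatch

Following [1], replace $\xi_j(t)$ by a time-independent term $p_j$. We assume that its distribution is centred and bounded, with infinite support. Equation (2) holds with $p$ in place of $\xi_t$, but $z_t$ is now a function of $p$. A state consists of $X_0$ and a bounded centred function $z_0(p)$, and continuity refers to the supremum norm.

**Theorem 6.** *For parameter mismatch there is a polynomial closure in $n$ consecutive mean-field values with error $O(\delta^n)$. No reduced system of dimension $n$ has a higher order, in the sense of Theorem 2.*

The proof is in Appendix B. The two kinds of disorder give the same scalar map at $K=1$, but they differ in how well they can be reduced. Fresh noise is uncorrelated with the current deviations, so the $k$-th moment is damped by $\delta^k$. With mismatch, infinitely many correlations between $z$ and $p$ are all damped by the same power $\delta$.

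## 6. Discussion

For noisy polynomial maps at strong coupling, the optimal order of a reduced system of dimension $n$ is $n(n+3)/2$, away from finitely many initial mean fields. It is attained by an equation for the mean field alone. This replaces the formal, linear order of the expansion in [1] by a proved quadratic one. The variables are also those most easily measured on a population.

Several limits of these results should be stated.

- On time windows that come close to $\mathcal Z_n$, we prove only the order $\nu_n^*$, about half of $\nu_n$. We do not know the best order valid everywhere for general $n$.
- Theorem 2 concerns prediction from arbitrary initial states. It does not exclude better closures restricted to an attractor, where embedding theorems [10] can give exact but non-explicit ones.
- The constants in Theorems 1–4 depend on $n$. These theorems say nothing about the region of anomalous scaling [6].
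- Theorem 5 holds at any coupling, but it bounds one-step errors and allows exceptional times.

All statements concern the infinite population.

## Appendix A. Derivation of the reduced systems

Treat $X_0,X_1,\dots$ as indeterminates. For a polynomial $\varphi$ define

$$(S_t\varphi)(y)=\mathbb E\,\varphi\big(f(X_t+y+\xi)-X_{t+1}\big),\qquad (T_t\varphi)(z)=(S_t\varphi)(\delta z).$$

By Eq. (2), $\langle\varphi(z_{t+1})\rangle=\langle(T_t\varphi)(z_t)\rangle$. Hence the polynomials

$$Z_{t,0}=z,\qquad Z_{t,j}=T_t\cdots T_{t+j-1}\,z$$

have zero average at time $t$ along every orbit. We call their linear combinations *null at time $t$*. The operator $T_t$ sends polynomials null at time $t+1$ to polynomials null at time $t$.

Scalars will be formal power series in $\delta$. Their coefficients are rational in the $X_i$, with products of the $W_j(X_i)$ as denominators. The sign $\equiv$ means equality at $\delta=0$. A series is invertible if its constant term is a ratio of such products.

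**Lemma 1.** *For each $t$ and $k\ge0$ there is a polynomial, null at time $t$, of the form*

$$N_k=a_k+\delta^{\nu_k}q_k(z),\qquad q_k\equiv U_kz^{k+1},\qquad U_k=\prod_{i=0}^{k-1}\frac{W_{k-i}(X_{t+i})}{W_{k-i-1}(X_{t+i})}.\tag{A.1}$$

*Here $N_0=z$ and $a_0=0$. For $k\ge1$:*

1. *$N_k=Z_{t,k}+\sum_{j<k}c_jZ_{t,j}$, with $c_j\equiv0$.*
2. *$a_k=R_k-X_{t+k}$, and $R_k-F(X_{t+k-1})$ is divisible by $\delta^2$.*
3. *$c_j$, $R_k$ and $q_k$ involve only $X_t,\dots,X_{t+k-1}$, and their denominators contain only $W_j(X_{t+i})$ with $i+j<k$.*

*Proof.* We first describe one elimination step. Suppose that $N_0,\dots,N_{l-1}$ are available at time $t+1$. Let $a_i,q_i,U_i$ refer to that time, and put $r_i=S_tq_i$. By the binomial formula, $r_i(y)$ equals at $\delta=0$

$$U_i\,g_{i+1}(X_t+y)+\text{a combination of }1,\ g_1(X_t+y),\dots,g_i(X_t+y).$$

The coefficients of $y^2,\dots,y^{l+1}$ in $r_0,\dots,r_{l-1}$ therefore form a matrix with determinant

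$$D_l\equiv U_0\cdots U_{l-1}W_l(X_t),$$

where $D_0=1$. This is invertible, so every polynomial $r$ has a unique decomposition

$$r(y)=\sum_{i<l}\alpha_ir_i(y)+\alpha+\beta y+y^{l+2}u(y).\tag{A.2}$$

Set $y=\delta z$ and use $T_tN_i=a_i+\delta^{\nu_i}r_i(\delta z)$. For any integer $w\ge\nu_{l-1}$, or any $w\ge0$ if $l=0$, we obtain

$$\begin{aligned}\delta^wr(\delta z)={}&\Big[\sum_{i<l}\delta^{w-\nu_i}\alpha_iT_tN_i+\delta^{w+1}\beta z\Big]\\&+\Big[\delta^w\alpha-\sum_{i<l}\delta^{w-\nu_i}\alpha_ia_i\Big]+\delta^{w+l+2}z^{l+2}u(\delta z).\end{aligned}\tag{A.3}$$

The first bracket is null at time $t$, and the second does not depend on $z$.

Now argue by induction on $k$. Apply (A.3) with $l=k-1$, $r=r_{k-1}$ and $w=\nu_{k-1}$. Define $N_k$ as $T_tN_{k-1}$ minus the first bracket. The exponent of the remainder is $\nu_{k-1}+k+1=\nu_k$. Row operations give

$$u(0)=\frac{D_k}{D_{k-1}}\equiv U_{k-1}\frac{W_k(X_t)}{W_{k-1}(X_t)},$$

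which is $U_k$ at time $t$. This proves (A.1).

For $k=1$ we have $r_0=F(X_t+y)-X_{t+1}$, so $R_1=F(X_t)$, and $X_{t+1}$ enters only $\alpha$. For $k\ge2$,

$$R_k=R_{k-1}(X_{t+1},\dots,X_{t+k-1})+\delta^{\nu_{k-1}}\alpha-\sum_{i\le k-2}\delta^{\nu_{k-1}-\nu_i}\alpha_ia_i.\tag{A.4}$$

All exponents of $\delta$ displayed in (A.4) are at least 2, and those in the first bracket of (A.3) are positive. This gives properties 1 and 2. The $r_i$ with $i\le k-1$, and the $a_i$ with $i\le k-2$, involve only $X_t,\dots,X_{t+k-1}$. The only new division is by $D_{k-1}$, whose constant term contains only $W_j(X_{t+i})$ with $i+j<k$. This gives property 3. ∎

**Proof of Theorem 1.** Truncate the series $c_j$ and $R_k$ after the power $\delta^{\nu_k}$. The $Z_{t,j}$ are polynomial in $\delta$. Hence (A.1) becomes an exact identity in which $q_k$ is a polynomial in $z$ and $\delta$, with the same value at $\delta=0$. No convergence is needed. Averaging at time $0$ gives

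$$X_k-R_k=\delta^{\nu_k}\langle q_k(z_0)\rangle=\delta^{\nu_k}\big(U_k\Gamma_{k+1}+O(\delta)\big).\tag{A.5}$$

The case $k=n$ is Eq. (3). ∎

**Proof of Theorem 3.** For each $s\in\{0,\dots,n-1\}$ we construct a closure $R^{(s)}$ with no denominator depending on $X_s$. For $s=n-1$, take $R_n$.

For $s\le n-2$, start from $N_{n-1-s}$ at time $s+1$. Apply $T_s$, and then (A.3) with $l=0$, which needs no division. The remainder has the form $\delta^{\nu_{n-1-s}+2}\varphi(z)$.

Next, carry $\varphi$ back through $t=s-1,\dots,0$, using (A.3) with $l=s-t$ and $w=\nu_l-2$. The first of these steps has $w=0$. Each is allowed because $\nu_l-2\ge\nu_{l-1}$, and each produces the next exponent $\nu_{l+1}-2$. These steps divide only by Wronskians at times before $s$, and the $a_i$ they use involve no time after $s$.

We thus obtain a null polynomial at time $0$ of the form

$$R^{(s)}-X_n+\delta^{\nu_{n-1-s}+\nu_{s+1}}\,q^{(s)}(z).$$

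The function $R^{(s)}$ depends on $X_0,\dots,X_{n-1}$, and $R^{(s)}-F(X_{n-1})$ is divisible by $\delta^2$. By convexity, the exponent is at least

$$\nu_{\lfloor n/2\rfloor}+\nu_{\lceil n/2\rceil}=\nu_n^*.$$

Truncate the series as before.

Put $W=W_1\cdots W_n$ and

$$B_s=\prod_{0\le t<n,\ t\ne s}W(X_t),\qquad b_s(x)=\prod_{0\le t<n,\ t\ne s}W(F^t(x)).$$

Choose $d$ so that $B_s^d$ clears all denominators of the $s$-th identity. The resulting polynomial identity gives $B_s^d(X_n-R^{(s)})=O(\delta^{\nu_n^*})$ for all states.

A common complex root of the $b_s$ would have an orbit that visits $\mathcal Z_n$ twice among the times $0,\dots,n-1$. This is excluded by hypothesis. Bézout's identity therefore gives real polynomials $h_s$ with $\sum_sh_sb_s^d=1$.

The polynomial $\varrho=1-\sum_sh_s(X_0)B_s^d$ vanishes when $X_{t+1}=F(X_t)$ for all $t$. Hence $\varrho=O(\delta^2)$ along orbits. With $\nu=\nu_n^*$, define

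$$\chi_s=(1+\varrho+\dots+\varrho^{\nu-1})\,h_s(X_0)B_s^d,$$

$$R_n^*=F(X_{n-1})+\sum_s\chi_s\big(R^{(s)}-F(X_{n-1})\big).$$

This is a polynomial. Since $\sum_s\chi_s=1-\varrho^\nu$,

$$X_n-R_n^*=\sum_s\chi_s(X_n-R^{(s)})+\varrho^\nu\big(X_n-F(X_{n-1})\big)=O(\delta^\nu).\qquad∎$$

**Derivation of Eq. (5).** Put $y_t=\delta z_t$, so that $V_t=\langle y_t^2\rangle$. At time $0$ let $v=X_0+y_0$, so that $s=\langle v^2\rangle$. Let $Y=v^2-s$ and $A_k=\langle Y^k\rangle$. Then

$$y_1=-\kappa(Y+\eta),\qquad \eta=2v\xi+\xi^2-\sigma^2 .$$

Symmetry of the noise gives $\mathbb E\eta=0$ and

$$\mathbb E\eta^2=4\sigma^2v^2+\mu_2,\qquad \mathbb E\eta^3=12\mu_2v^2+\mu_3,$$

$$\mathbb E\eta^4=16m_4v^4+24(\mu_3+\sigma^2\mu_2)v^2+\mu_4 .$$

Consequently $V_1=\kappa^2(A_2+4\sigma^2s+\mu_2)$, which means $A_2=A$. In the same way,

$$\langle y_1^3\rangle=-\kappa^3(A_3+12\sigma^2A_2+12\mu_2s+\mu_3),\qquad \langle y_1^4\rangle=Q_4+\kappa^4(A_4+24\sigma^2A_3).$$

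From $Y=2X_0y_0+y_0^2-V_0$ we get $A_4=O(\delta^4)$ and

$$A_3=2X_0^2(A_2-4X_0^2V_0)+O(\delta^4)=O(\delta^3).$$

Thus $\langle y_1^3\rangle=Q_3+O(\delta^7)$ and $\langle y_1^4\rangle=Q_4+O(\delta^7)$. One step later, the formula for the variance reads

$$V_2=\kappa^2\left[4X_1^2V_1-V_1^2+4X_1\langle y_1^3\rangle+\langle y_1^4\rangle+4\sigma^2(X_1^2+V_1)+\mu_2\right].$$

Substitution in $X_3=F(X_2)-aV_2$ gives Eq. (5).

## Appendix B. Lower bounds on the error

We use the following family of states. Take $X_0$ near an interior point of the range of $f$. Let $z_0$ be centred and supported on $n+2$ fixed points near $0$, with positive weights. These states can be produced by one iteration of Eq. (1). The Vandermonde matrix of the points is invertible, so $X_0,\Gamma_2,\dots,\Gamma_{n+1}$ can be varied freely in a small ball of $\mathbb R^{n+1}$.

**Proof of Proposition 1.** Put $k_i=\lfloor n/P^i\rfloor+1$, so that

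$$P(k_{i+1}-1)<k_i\le Pk_{i+1}.$$

Let $\tau$ be the first index with $k_\tau=1$, and let $L_i=k_0+\dots+k_{i-1}$. Then $L_\tau=\ell_n$. Choose two states of the family with equal $X_0,\Gamma_2,\dots,\Gamma_n$ and different $\Gamma_{n+1}$. They receive the same prediction.

We claim that at each time $i<\tau$:

- the mean fields agree, and so do the $\Gamma_j$ with $j<k_i$;
- all other $\Gamma_j$ differ by $O(\delta^{L_i})$;
- $\Gamma_{k_i}$ differs by $\delta^{L_i}(C_i+O(\delta))$, with $C_i\ne0$.

This holds at $i=0$. For the induction, use

$$\langle f(x_i)^j\rangle=\sum_{l\le Pj}\delta^l\,\Gamma_l\,\frac{g_j^{(l)}(X_i)}{l!}.$$

For $j<k_{i+1}$ only indices $l<k_i$ occur, so these averages agree. The others differ by $O(\delta^{L_{i+1}})$. For $j=k_{i+1}$ the leading coefficient of the difference is

$$C_{i+1}=C_i\,\frac{g_j^{(k_i)}(F^i(X_0))}{k_i!}.$$

It is nonzero for all but finitely many $X_0$, because $k_i\le Pj$. Choose $X_0$ accordingly. If $i+1<\tau$, the new mean fields agree, and centring preserves the three statements. At the last step $j=1$, so the values of $X_\tau$ differ by $\delta^{\ell_n}(C_\tau+O(\delta))$. ∎

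**Proof of Theorem 2.** We use the Borsuk–Ulam theorem, as is customary for nonlinear widths [14]. It states that a continuous map from the sphere $S^n$ to $\mathbb R^n$ takes equal values at two antipodal points.

Take the family above, parametrized by a small closed ball centred at a state with $X_0=X^*$. Put $e_k=X_k-R_k$. By (A.5), the vector

$$\big(X_0,\ \delta^{-\nu_1}e_1,\dots,\delta^{-\nu_n}e_n\big)$$

converges uniformly on the ball to $(X_0,U_1\Gamma_2,\dots,U_n\Gamma_{n+1})$. Here the $U_k$ are evaluated on the $F$-orbit of $X_0$, and they do not vanish. The limit map is continuous and injective. It therefore separates all antipodal pairs on the boundary sphere by a fixed positive distance.

Any reduced system of dimension $n$ assigns the same numbers, and hence the same predictions, to some antipodal pair. For that pair, $X_0$ or one of the $e_k$ differs by at least $c_1\delta^{\nu_n}$. The $R_k$ have gradients bounded uniformly in $\delta$ on a fixed box containing the orbits. So some $X_t$ with $t\le n$ differs by at least $2c\,\delta^{\nu_n}$, and one of the two predictions errs by at least half of this. The constant $c$ does not depend on the reduced system. ∎

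**Proof of Theorem 6.** Given the mean-field values, define

$$\hat z_0=0,\qquad \hat z_{t+1}=f(X_t+\delta\hat z_t+p)-X_{t+1},$$

$$R_k=\langle f(X_{k-1}+\delta\hat z_{k-1}+p)\rangle .$$

Then $R_k$ is a polynomial in $X_0,\dots,X_{k-1},\delta$. Put $\pi_k(p)=\prod_{t<k}f'(X_t+p)$. Induction gives $z_k-\hat z_k=\delta^k\pi_kz_0+O(\delta^{k+1})$, and therefore

$$X_k-R_k=\delta^k\big(\langle\pi_kz_0\rangle+O(\delta)\big).$$

This proves the upper bound.

For the lower bound, take $X^*$ inside the range of $f$, and evaluate $\pi_0=1,\pi_1,\dots,\pi_n$ on its orbit under $x\mapsto\langle f(x+p)\rangle$. These polynomials have distinct degrees, so they are linearly independent on the support of $p$. Choose polynomials $\psi_1,\dots,\psi_n$ with $\langle\pi_k\psi_j\rangle=1$ if $k=j$ and $0$ otherwise, for $0\le k\le n$.

The states $X_0=X^*+v_0$, $z_0=\sum_jv_j\psi_j$ are centred. The limit map $v\mapsto(X_0,\langle\pi_1z_0\rangle,\dots,\langle\pi_nz_0\rangle)$ is injective on a small ball. The proof of Theorem 2 now applies with $k$ in place of $\nu_k$. ∎

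## Appendix C. Period-doubling thresholds

Let $p$ now denote the period of the cycle. Take any $2p$-periodic sequence $X$ near it, and drive the recursion

$$z_{t+1}=f(X_t+\delta z_t+\xi_t)-X_{t+1}.$$

For small $|\delta|$ this is a contraction on a ball of bounded functions of the past noise. Its periodic solution depends smoothly on $(X,\lambda,\delta)$, by the implicit function theorem. Put $E_t(X)=\langle z_t\rangle$. The cycles of the population are the zeros of $E$, and $DE$ gives the linearized mean-field equation.

The cycles of the reduced system are the zeros of

$$G_{t+n}(X)=R_n(X_t,\dots,X_{t+n-1})-X_{t+n}.$$

The truncated identity (A.1) holds for arbitrary $X$. Averaging it over the driven population gives

$$E_{t+n}+\sum_{j<n}c_jE_{t+j}=G_{t+n}+\delta^{\nu_n}\langle q_n(z_t)\rangle .$$

In matrix form, $G=(1+\mathsf C)E-\delta^{\nu_n}\rho$, where $\mathsf C=O(\delta)$ and both $\mathsf C$ and $\rho$ are smooth. Hence

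$$\tilde E=(1+\mathsf C)^{-1}G$$

differs from $E$ by $O(\delta^{\nu_n})$, together with its first two derivatives.

All these maps commute with time shifts. At a $p$-periodic zero of $G$, the matrices $D\tilde E$ and $DG$ preserve the space of sequences with $X_{t+p}=-X_t$, and they have the same kernel there.

Each threshold thus solves $p+1$ equations in $p+1$ unknowns. They state that $E$, respectively $\tilde E$, vanishes at a $p$-periodic sequence, and that its derivative has zero determinant on this antiperiodic space.

At $\delta=0$ we have $E_{t+1}=F(X_t)-X_{t+1}$. If $\Lambda$ is the multiplier, the determinants on periodic and antiperiodic sequences are $\pm(1-\Lambda)$ and $\pm(1+\Lambda)$. The system is nondegenerate, because $\Lambda=-1$ and $d\Lambda/d\lambda\ne0$. The implicit function theorem gives the two thresholds and bounds their difference by $O(\delta^{\nu_n})$. ∎

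## Appendix D. Fixed coupling

Put $w_t=X_t+\delta z_t=\delta f(x_{t-1})+KX_t$, which lies in $[-1,1]$. Define

$$(\mathcal T_t\varphi)(w)=\mathbb E\,\varphi\big(\delta f(w+\xi)+KX_t\big),\qquad G_{r,t}=\mathcal T_{r+1}\cdots\mathcal T_{t-1}F .$$

Then $X_t=\langle G_{r,t}(w_r)\rangle$ for every $r<t$.

Let $H$ be the Hilbert space of real power series with $\|\varphi\|^2=\sum_j4^j\varphi_j^2$, and let $\|\cdot\|_\infty$ be the supremum on $[-1,1]$. If $\varphi$ vanishes to order $i$ at $0$, the Cauchy–Schwarz inequality gives $\|\varphi\|_\infty\le2^{1-i}\|\varphi\|$.

A complex shift of modulus at most 2 multiplies the $L^1$ norm of the Gaussian density by at most $e^{2/\sigma^2}$. Therefore

$$\|\mathcal T_t\varphi\|\le\tfrac M2\|\varphi\|_\infty,\qquad \|\mathcal T_t\varphi\|_\infty\le\|\varphi\|_\infty,\qquad \|G_{r,t}\|\le\tfrac M2 .$$

It follows that every product of these operators has norm at most $M$ on $H$. It also follows that the $j$-th singular value of $\mathcal T_t$ is at most $M2^{1-j}$.

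Set $\varepsilon=2^{-n^2}$ and $r_0=t-n-1$. Define $\tilde R_n=\sum_{j=t-n}^{t-1}c_jX_j$, where the $c_j$ minimize

$$J_t=\Big\|G_{r_0,t}-\sum_jc_jG_{r_0,j}\Big\|^2+\varepsilon^2\sum_jc_j^2 .$$

The normal equations are positive definite and analytic in $X_{t-n},\dots,X_{t-1}$, so $\tilde R_n$ is analytic. The prediction error is the average of the residual function at time $r_0$. It is thus at most $2(\min J_t)^{1/2}$.

We bound these errors by a Gram determinant, a device familiar from online regression [15]. Consider the block of times $s+1,\dots,s+h$, and let $\mathcal S$ contain the $k$ times with the largest errors. Put $r=s-h$, which exceeds $r_0$ for every time in the block.

For $t\in\mathcal S$, form the vectors $(G_{r,t},\varepsilon\mathbf e_t)$ in $H\oplus\mathbb R^k$, where the $\mathbf e_t$ are orthonormal. Let $d_t$ be the distance from each vector to the span of the earlier ones. Use the coefficients of that projection as trial values in $J_t$, and apply $\mathcal T_{r_0+1}\cdots\mathcal T_r$ to the residual. This gives $\min J_t\le M^2d_t^2$. Moreover,

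$$\prod_{t\in\mathcal S}d_t^2=\prod_{j=1}^k(s_j^2+\varepsilon^2),$$

where the $s_j$ are the singular values of the operator with columns $G_{r,t}$, $t\in\mathcal S$.

That operator is the product of $\mathcal T_{r+1}\cdots\mathcal T_s$, which has $h$ factors, and of an operator of norm at most $\sqrt k\,M/2$. Horn's inequality [16] states that the product of the $j$ largest singular values is submultiplicative. Hence

$$s_j\le(s_1\cdots s_j)^{1/j}\le\beta_j:=\frac{\sqrt k\,M}2\big(M2^{-(j-1)/2}\big)^h .$$

Since $\varepsilon\le\beta_j$, the smallest $d_t$ is at most $\sqrt2\,(\beta_1\cdots\beta_k)^{1/k}$. The $k$-th largest error is therefore at most

$$2M\sqrt2\,(\beta_1\cdots\beta_k)^{1/k}=\sqrt{2k}\,M^{h+2}\,2^{-h(k-1)/4}.\qquad∎$$
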